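\documentclass[12pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=32mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{case}{Case}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\so}{\mathbb S^1}
\newcommand{\B}{B^s_{p,q}}
\newcommand{\va}{\varphi}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Arg}{Arg}

\title{A short proof of the lifting theorems\\ in Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A continuous map $u$ from a simply connected domain $\Omega\subset\R^n$ into the unit circle has a continuous phase, that is, a real function $\va$ with $u=e^{i\va}$. For rougher maps, the existence of a phase as regular as $u$ depends on the function space. Bourgain, Brezis and Mironescu \cite{BBM} showed that it is guaranteed in $W^{s,p}$ exactly when one of the following holds:
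\begin{enumerate}
\item $sp<1$,
\item $sp\ge n$,
\item $s\ge1$ and $sp\ge2$.
\end{enumerate}
For the later Sobolev theory, including estimates and other targets, see \cite{BM,MM,MVS,VS}.

Mironescu, Russ and Sire \cite{MRS} took up the question in the Besov scale, with $s>0$, $1\le p<\infty$ and $1\le q\le\infty$. Following them, we say that $\B$ has the \emph{lifting property} if every $u\in\B(\Omega;\so)$ has a phase in $\B(\Omega;\R)$. Their proof uses different tools in different ranges: superposition operators for $sp>n$, the Haar system for $sp<1$, and VMO together with two weighted trace theorems for $sp=n$, $s\le1$. The longest argument is for $s>1$. It involves the distributional Jacobian on $W^{1/p,p}$, a density theorem, the disintegration of the Jacobian over planes, and restrictions of Besov functions.

This note proves both main theorems of \cite{MRS} without these tools. It is convenient to write
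\[
sp\succ d\quad\text{for}\quad [\,sp>d\,]\ \text{ or }\ [\,sp=d\text{ and }q<\infty\,].
\]
The only use of this condition is the implication
\begin{equation}\label{small}
sp\succ d,\ \ (c_j)\in\ell^q\quad\Longrightarrow\quad (2^{-js}c_j)^p=o(2^{-jd}).
\end{equation}

Here is the idea. We smooth $u$ at scale $2^{-j}$ and project the result on the circle wherever its modulus exceeds $1/2$. This gives a smooth map $v_j$, unimodular outside a set $Z_j$. By Chebyshev's inequality, $|Z_j|=o(2^{-jd})$ whenever $sp\succ d$. Two values of $d$ matter.

If $sp\succ n$, there is no room for a bad ball of radius comparable to $2^{-j}$, so $Z_j$ is eventually empty. The small angles between $v_j$ and $v_{j+1}$ then add up to a phase of $u$. This works for all $s>0$ at once (Case \ref{cN}).

If $sp\succ2$, we note that $\curl(v_j\wedge\nabla v_j)$ vanishes outside $Z_j$ and is $O(2^{2j})$ on $Z_j$. It therefore tends to $0$ in $L^1$. For $s>1$ it follows that $u\wedge\nabla u$ is the gradient of a phase (Case \ref{cT}). No slicing is involved, so the hypothesis $q\le p$ of \cite{MRS} is not needed.

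Several ingredients are borrowed. The dyadic construction for $sp<1$ and both counterexamples come from \cite{BBM}; we check them directly with differences. The equation $\nabla\va=u\wedge\nabla u$ is used in \cite{Carbou,BBM,MRS}. Projecting averages on the circle, and measuring the set where this fails, is familiar from \cite{BN,BBM2,M}, and the series in Case \ref{cN} is a discrete relative of the phase built in \cite{M}. Estimating a nonlinear expression by telescoping its Littlewood--Paley approximations is Meyer's method \cite{Meyer}. The parity argument in Lemma \ref{int} adapts a one-dimensional argument of \cite[Section 6.8]{MRS}.

In both statements, $\Omega\subset\R^n$ is a bounded simply connected Lipschitz domain, $s>0$, $1\le p<\infty$ and $1\le q\le\infty$.

\begin{theorem}\label{pos}
The space $\B$ has the lifting property in each of these ranges:
\begin{enumerate}
\item $sp<1$,
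\item $sp\succ n$,
\item $s>1$ and $sp\succ2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{neg}
Let $n\ge2$ and $sp\succ1$. The lifting property fails in each of these ranges:
\begin{enumerate}
\item $s<1$ and $sp<n$,
\item $sp<2$, or $sp=2$ and $q=\infty$.
\end{enumerate}
\end{theorem}

Theorem \ref{pos} contains \cite[Theorem 1.1]{MRS}: item 1 is their item 2, item 2 contains their items 1 and 3, and item 3 contains their items 4(a)--(c). It also covers the range $s>1$, $sp=2$, $p<q<\infty$, $n\ge3$, left open in \cite[Case 8]{MRS}. Theorem \ref{neg} is \cite[Theorem 1.2]{MRS}.

Section \ref{sB} lists the classical facts we rely on. Sections \ref{sP} and \ref{sN} prove the two theorems, and Section \ref{sO} records the ranges they leave out. Three elementary lemmas, used along the way, are stated and proved in Section \ref{sA}.

\section*{Notation and setting}
\begin{enumerate}
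\item Smooth domains and the cube $(0,1)^n$ are admissible choices of $\Omega$. Periodic maps are covered by restriction to the cube.
\item We identify $\C$ with $\R^2$ and set $z\wedge w:=\operatorname{Im}(\bar zw)$. The argument $\Arg$ takes values in $(-\pi,\pi]$.
\item Constants in $\lesssim$ may depend on $u$ and on the order of a derivative, but never on the scales $2^{-j}$, $2^{-k}$, $t$.
\item Since $\Omega$ is Lipschitz, $|\Omega\cap B(x,t)|\gtrsim t^n$ for $x\in\Omega$ and $t\le1$, and the $t$-neighborhood of $\partial\Omega$ has measure $\lesssim t$ for $t\le1$.
\end{enumerate}

\section{Besov spaces in brief}\label{sB}

\subsection{Definition}
Fix a Schwartz function $\rho$ whose Fourier transform equals $1$ on $B(0,1)$ and is supported in $B(0,2)$. For $U\in L^p(\R^n)$ and $j\ge0$, set
\begin{equation}\label{LP}
U_j:=2^{jn}\rho(2^j\cdot)*U,\qquad W_j:=U_{j+1}-U_j.
\end{equation}
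Then $U\in\B(\R^n)$ if and only if $(2^{js}\|W_j\|_p)\in\ell^q$. The space $\B(\Omega)$ consists of the restrictions of these functions. Bernstein's inequalities \cite[Lemma 2.1]{BCD} give, for every $l\ge0$,
\begin{equation}\label{bern}
\begin{gathered}
\|D^lU_j\|_\infty\lesssim2^{jl}\|U\|_\infty,\qquad \|D^lW_j\|_p\lesssim2^{jl}\|W_j\|_p,\\
\|W_j\|_\infty\lesssim2^{jn/p}\|W_j\|_p.
\end{gathered}
\end{equation}

\subsection{Differences, extensions, primitives}
Let $G$ be $\R^n$ or a bounded Lipschitz domain. Put $\Delta_hf:=f(\cdot+h)-f$, $G_h:=\{x;\ [x,x+h]\subset G\}$ and
\[
\omega_M(f,t):=\sup_{h\in[-t,t]^n}\|\Delta_h^Mf\|_{L^p(G_{Mh})}.
\]
Integration along segments yields
\begin{equation}\label{om}
\omega_{M+1}(f,t)\lesssim t\,\omega_M(\nabla f,t),\qquad \omega_M(f,t)\lesssim t^M\|D^Mf\|_p
\end{equation}
for $f\in W^{1,p}(G)$ and $f\in W^{M,p}(G)$, respectively. We quote three classical results.

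\begin{proposition}\label{diff}
Let $M>s$ be an integer. Then $f\in\B(G)$ if and only if $f\in L^p(G)$ and $\big(2^{ks}\omega_M(f,2^{-k})\big)_{k\ge0}\in\ell^q$.
\end{proposition}

For $\R^n$ see \cite[Section 2.5.12]{T}. On domains, this is the Johnen--Scherer theorem \cite{JS} together with $\B=(L^p,W^{M,p})_{s/M,q}$; see also \cite{DS}. In particular, $W^{M,p}\subset\B$.

\begin{proposition}\label{ext}
Every $u\in\B\cap L^\infty(\Omega)$ has an extension $U\in\B\cap L^\infty(\R^n)$.
\end{proposition}

Indeed, Stein's extension operator \cite[Chapter VI, Theorem 5]{S} is bounded on $L^\infty$, $L^p$ and $W^{M,p}$, and hence on $\B$ by interpolation.

\begin{proposition}\label{poin}
If $F\in L^p(\Omega;\R^n)$ and $\curl F=0$ in distributions, then $F=\nabla\va$ for some $\va\in W^{1,p}(\Omega;\R)$.
\end{proposition}

This is Poincar\'e's lemma on a simply connected domain; see \cite[Section 3]{BBM}, and \cite[Section 1.1.11]{Mazya} for the integrability of $\va$ up to a Lipschitz boundary.

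\subsection{Two kinds of sequences}
\begin{definition}
A sequence $(f_j)$ of smooth, possibly vector-valued, functions on $\Omega$ is \emph{tame} if $\|D^lf_j\|_\infty\lesssim2^{jl}$ for every $l\ge0$. It \emph{has order $\sigma$} if, for some $(c_j)\in\ell^q$,
\[
\|D^lf_j\|_p\lesssim2^{j(l-\sigma)}c_j\quad\text{for every }l\ge0.
\]
\end{definition}

The chain rule and Leibniz's rule give the following.
\begin{itemize}
\item If $(f_j)$ is tame, so are $(f_{j+1})$ and $(2^{-j}\nabla f_j)$. So is $(H(f_j))$, if $H$ is smooth near a compact set containing all values of the $f_j$.
\item The product of a tame sequence and a sequence of order $\sigma$ has order $\sigma$. Taking a gradient, or multiplying by $2^j$, lowers the order by $1$.
\end{itemize}
A sequence of order $\sigma>0$ has its sum in $B^\sigma_{p,q}(\Omega)$ (Lemma \ref{sum}).

\section{Positive cases}\label{sP}

Throughout this section, $u\in\B(\Omega;\so)$.

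\begin{case}\label{cD}
\emph{Range.} $sp<1$.

\noindent\emph{Conclusion.} $u$ has a phase in $\B(\Omega)$.
\end{case}

\begin{proof}
Extend $u$ by $1$ outside $\Omega$. All norms and moduli in this proof are taken on $\R^n$. The segment $[x,x+h]$ meets $\partial\Omega$ only for $x$ in a set of measure $\lesssim|h|$, so the extension adds $O(t^{1/p})$ to $\omega_1(u,t)$. Since $s<1/p\le1$, Proposition \ref{diff} gives $(2^{js}\omega_1(u,2^{-j}))\in\ell^q$.

In each dyadic cube $Q$ of side $2^{-j}$, choose a point $y_Q$ with $|u(y_Q)|=1$ and
\[
\int_Q|u(x)-u(y_Q)|^p\,dx\le2^{jn}\int_Q\int_Q|u(x)-u(y)|^p\,dx\,dy.
\]
Let $u_j:=u(y_Q)$ on $Q$. Summing over $Q$, we get $\|u-u_j\|_p\lesssim\omega_1(u,2^{-j})$. Set $u_{-1}:=1$ and $\psi_j:=\Arg(\bar u_{j-1}u_j)$ for $j\ge0$. Since $|\psi_j|\le\frac\pi2|u_j-u_{j-1}|$, we have $(2^{js}\|\psi_j\|_p)\in\ell^q$.

The function $\psi_j$ is constant on each cube $Q$ of side $2^{-j}$. Let $h\in[-t,t]^n$. If $\Delta_h\psi_j(x)\ne0$, then both $x$ and $x+h$ lie in the set $N$ of points within distance $t$ of the faces of these cubes. As $N$ fills a fraction at most $2n2^jt$ of each cube,
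\[
\omega_1(\psi_j,t)\le2\|\psi_j\|_{L^p(N)}\lesssim(2^jt)^{1/p}\|\psi_j\|_p.
\]
Lemma \ref{sum}, with $M=1$ and $\mu=1/p>s$, shows that $\va:=\sum\psi_j$ converges in $L^p$ and belongs to $\B(\R^n)$. Letting $j\to\infty$ in $e^{i(\psi_0+\dots+\psi_j)}=u_j$ gives $e^{i\va}=u$.
\end{proof}

In the next two cases we use the approximation of Lemma \ref{app}. It provides a tame sequence $v_j\to u$ in $L^p$, unimodular outside sets $Z_j$, such that $w_j:=v_{j+1}-v_j$ has order $s$.

\begin{case}\label{cN}
\emph{Range.} $sp\succ n$.

\noindent\emph{Conclusion.} $u$ has a phase in $\B(\Omega)$.
\end{case}

\begin{proof}
By Lemma \ref{app}, item 3, there is $J$ such that $|v_j|=1$ and $|w_j|\le1/2$ on $\Omega$ for $j\ge J$. For such $j$, the angle from $v_j$ to $v_{j+1}$ is acute. Thus
\[
v_{j+1}=v_je^{i\psi_j},\qquad\psi_j:=\arcsin\tau_j,\qquad\tau_j:=v_j\wedge v_{j+1}=v_j\wedge w_j.
\]
The sequence $(\tau_j)$ is tame, has order $s$, and takes values in $[-1/2,1/2]$. Since $\arcsin\tau=\tau H(\tau)$ with $H$ smooth on $(-1,1)$, the sequence $(\psi_j)$ has order $s$.

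Let $\theta$ be a smooth phase of $v_J$ on the simply connected set $\Omega$. The field $\nabla\theta=v_J\wedge\nabla v_J$ is bounded together with all its derivatives, so $\theta\in\B(\Omega)$. By Lemma \ref{sum},
\[
\va:=\theta+\sum_{j\ge J}\psi_j
\]
converges in $L^p$ and belongs to $\B(\Omega)$. Its partial sums are phases of the maps $v_j$, and therefore $e^{i\va}=u$.
\end{proof}

\begin{case}\label{cT}
\emph{Range.} $s>1$ and $sp\succ2$.

\noindent\emph{Conclusion.} $u$ has a phase in $\B(\Omega)$.
\end{case}

\begin{proof}
Set $F_j:=v_j\wedge\nabla v_j$. The sequence
\[
F_{j+1}-F_j=w_j\wedge\nabla v_{j+1}+v_j\wedge\nabla w_j
\]
has order $s-1>0$. By Lemma \ref{sum}, $F_j$ converges in $L^p$ to some $F\in B^{s-1}_{p,q}(\Omega)$. Also $\sum\|\nabla w_j\|_p<\infty$, so $v_j\to u$ in $W^{1,p}$. As the $v_j$ are uniformly bounded, $F=u\wedge\nabla u$.

The components of $\curl F_j$ are $2\,\partial_av_j\wedge\partial_bv_j$, and they are $O(2^{2j})$. On the open set $\Omega\setminus Z_j$ we have $|v_j|=1$. There $\partial_av_j$ and $\partial_bv_j$ are both orthogonal to $v_j$, hence parallel, and $\curl F_j=0$. By Lemma \ref{app}, item 2, and \eqref{small},
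\[
\|\curl F_j\|_{L^1(\Omega)}\lesssim2^{2j}|Z_j|\longrightarrow0.
\]
Hence $\curl F=0$, and Proposition \ref{poin} gives $\va\in W^{1,p}(\Omega;\R)$ with $\nabla\va=F$. Since $F\in B^{s-1}_{p,q}$, the first inequality in \eqref{om} and Proposition \ref{diff} show that $\va\in\B(\Omega)$.

Finally, $|u|=1$ implies $\nabla u=iuF$. Both $u$ and $e^{-i\va}$ lie in $W^{1,p}\cap L^\infty$, and
\[
\nabla(ue^{-i\va})=(\nabla u-iuF)e^{-i\va}=0.
\]
So $\va$ becomes a phase of $u$ after adding a constant.
\end{proof}

This proves Theorem \ref{pos}.

\section{Negative cases}\label{sN}

Here $n\ge2$ and $sp\succ1$, and we may assume that $0\in\Omega$. By Lemma \ref{int}, a $\B$ phase of $u$ is continuous on any open set where $u$ is smooth.

\begin{case}
\emph{Range.} $s<1$ and $sp<n$.

\noindent\emph{Conclusion.} Some $u\in\B(\Omega;\so)$ has no phase in $\B(\Omega)$.
\end{case}

\begin{proof}
Choose $\alpha$ with $n/p-s<\alpha<(n/p-s)/s$. Then $(\alpha+1)sp<n$, so there is $r$ with $1\le sp<r<p$ and $(\alpha+1)r<n$. Let $\psi(x):=|x|^{-\alpha}$, which lies in $W^{1,r}(\Omega)$, and let $u:=e^{i\psi}$. From $|\Delta_hu|^p\le2^{p-r}|\Delta_h\psi|^r$ we get $\omega_1(u,t)^p\lesssim t^r$. Since $r>sp$, we have $u\in\B$.

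Suppose that $u$ has a phase $\va\in\B$. Then $\va-\psi$ is continuous and $2\pi\Z$-valued on the connected set $\Omega\setminus\{0\}$, and so is constant. Thus $\psi\in\B$, and $\omega_1(\psi,t)^p\lesssim t^{sp}$. But for small $t$, homogeneity gives
\[
\omega_1(\psi,t)^p\ge\int_{B(2te_1,t)}|\Delta_{te_1}\psi|^p=Ct^{n-\alpha p},\qquad C>0.
\]
This is a contradiction, since $n-\alpha p<sp$.
\end{proof}

\begin{case}
\emph{Range.} $sp<2$, or $sp=2$ and $q=\infty$.

\noindent\emph{Conclusion.} Some $u\in\B(\Omega;\so)$ has no phase in $\B(\Omega)$.
\end{case}

\begin{proof}
Write $x=(z,y)\in\C\times\R^{n-2}$ and let $u(x):=z/|z|$. We have $|D^3u|\lesssim|z|^{-3}$. Treating $|z|\ge10t$ and $|z|<10t$ separately, we find $|\Delta_h^3u(x)|\lesssim\min(1,t/|z|)^3$ for $h\in[-t,t]^n$. Hence
\[
\omega_3(u,t)^p\lesssim\int_{\R^2}\min(1,t/|z|)^{3p}\,dz\lesssim t^2.
\]
In the present range, $s<3$ and $(2^{k(s-2/p)})\in\ell^q$, so $u\in\B$. A $\B$ phase of $u$ would be continuous where $z\ne0$. On a small circle $\{|z|=\varepsilon,\ y=0\}$ it would be a continuous argument of $z$, which does not exist.
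\end{proof}

This proves Theorem \ref{neg}.

\section{Open cases}\label{sO}

For $s>1$ the answer is now complete: the lifting property holds if and only if $n=1$ or $sp\succ2$. The two theorems say nothing about the following ranges, which are discussed in \cite[Section 5]{MRS}:
\begin{enumerate}
\item $q=\infty$ and $sp=1$;
\item $q=\infty$, $s\le1$ and $sp=n\ge3$;
\item $s=1$, $sp\succ2$ and $p<n$. (For $p=q=2$ the space is $W^{1,2}$, and the answer is positive.)
\end{enumerate}

\section{Analysis in Besov spaces}\label{sA}

\subsection{Summing over scales}

\begin{lemma}\label{sum}
Let $0<\sigma<\mu$, let $M>\sigma$ be an integer, and let $(c_j)\in\ell^q$. Assume that functions $f_j$ on $G$ satisfy
\[
\|f_j\|_p\lesssim2^{-j\sigma}c_j,\qquad\omega_M(f_j,2^{-k})\lesssim2^{(j-k)\mu}\,2^{-j\sigma}c_j\quad\text{for }k\ge j.
\]
Then $f:=\sum f_j$ converges in $L^p$ and belongs to $B^\sigma_{p,q}(G)$. This applies in particular to any sequence of order $\sigma>0$.
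\end{lemma}

\begin{proof}
The series converges absolutely in $L^p$. Using $\omega_M(f_j,\cdot)\le2^M\|f_j\|_p$ for $j>k$, we obtain
\[
2^{k\sigma}\omega_M(f,2^{-k})\lesssim\sum_{j\le k}2^{-(k-j)(\mu-\sigma)}c_j+\sum_{j>k}2^{-(j-k)\sigma}c_j.
\]
The right-hand side is the convolution of $(c_j)$ with a summable sequence, so it lies in $\ell^q$. Now apply Proposition \ref{diff}. By \eqref{om}, a sequence of order $\sigma$ satisfies the assumptions with $\mu=M$.
\end{proof}

\subsection{Almost unimodular approximation}

\begin{lemma}\label{app}
Let $u\in\B(\Omega;\so)$. There are a tame sequence $v_j:\Omega\to\C$, relatively closed sets $Z_j\subset\Omega$ and a sequence $(c_j)\in\ell^q$ such that:
\begin{enumerate}
\item $v_j\to u$ in $L^p$, and $w_j:=v_{j+1}-v_j$ has order $s$;
\item $|v_j|=1$ on $\Omega\setminus Z_j$, and $|Z_j|\lesssim(2^{-js}c_j)^p$;
\item if $sp\succ n$, then $Z_j=\emptyset$ for large $j$, and $\|w_j\|_\infty\to0$.
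\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a bounded extension of $u$ as in Proposition \ref{ext}, and define $U_j$, $W_j$ by \eqref{LP}. Set $c_j:=2^{js}\sum_{k\ge j}\|W_k\|_p$. Since $s>0$, we have $(c_j)\in\ell^q$. Both $\|W_j\|_p$ and $\|U-U_j\|_p$ are at most $2^{-js}c_j$. By \eqref{bern}, $(U_j)$ is tame and $(W_j)$ has order $s$.

Fix a smooth $\Phi:\C\to\C$ with $\Phi(z)=z/|z|$ for $|z|\ge1/2$, and put
\[
v_j:=\Phi(U_j)|_\Omega,\qquad Z_j:=\{x\in\Omega;\ |U_j(x)|\le1/2\}.
\]
Then $(v_j)$ is tame, and $v_j\to\Phi(u)=u$ in $L^p$ because $\Phi$ is Lipschitz. Moreover,
\[
w_j=\Big(\int_0^1D\Phi\big((1-\lambda)U_j+\lambda U_{j+1}\big)\,d\lambda\Big)W_j.
\]
The first factor is a fixed smooth function of $(U_j,U_{j+1})$, hence tame. This proves item 1.

On $E_j:=\{x\in\Omega;\ |U_j(x)|\le3/4\}$ we have $|U-U_j|\ge1/4$ a.e. Therefore
\begin{equation}\label{cheb}
|Z_j|\le|E_j|\le4^p(2^{-js}c_j)^p,
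\end{equation}
which gives item 2.

Let $sp\succ n$. Since $|\nabla U_j|\lesssim2^j$, there is $\delta>0$, independent of $j$, such that $\Omega\cap B(x,\delta2^{-j})\subset E_j$ for every $x\in Z_j$. So $Z_j\ne\emptyset$ forces $|E_j|\gtrsim2^{-jn}$. For large $j$ this is excluded by \eqref{cheb} and \eqref{small}. Lastly, $\|w_j\|_\infty\lesssim\|W_j\|_\infty\lesssim2^{jn/p}2^{-js}c_j\to0$, by \eqref{bern} and \eqref{small}.
\end{proof}

\subsection{Integer-valued functions}

\begin{lemma}\label{int}
Let $sp\succ1$. If $G$ is a ball, every $f\in\B(G;\Z)$ is constant. Consequently, if $\va\in\B(\Omega;\R)$ and $e^{i\va}$ is smooth on an open set $V\subset\Omega$, then $\va$ has a continuous representative on $V$.
\end{lemma}

\begin{proof}
Suppose that $f$ is not constant. Subtract from $f$ a value that it takes on a set of positive measure, and then divide by the largest power of $2$ that divides the result a.e. After this, the indicator $g$ of the set $\{f\text{ is odd}\}$ is not constant.

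Let $M>s$ be a power of $2$. The coefficients $\binom Ml$ with $0<l<M$ are even, so $\Delta_h^Mf\equiv\Delta_{Mh}f\pmod2$. Hence $|\Delta_{Mh}g|\le|\Delta_h^Mf|^p$ on $G_{Mh}$. For $h=2^{-k}e_a$, Proposition \ref{diff} and \eqref{small} give
\[
\|\Delta_{Mh}g\|_{L^1(G_{Mh})}\le\omega_M(f,2^{-k})^p=o(2^{-k}).
\]
Thus $\partial_ag=0$ in distributions for every $a$, a contradiction.

For the last assertion, let $G$ be a ball with $\overline G\subset V$, and let $\theta\in C^\infty(\overline G)$ be a phase of $e^{i\va}$. Then $(\va-\theta)/2\pi\in\B(G;\Z)$, so $\va-\theta$ is constant a.e.\ on $G$.
\end{proof}

\end{document}
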